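\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
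\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\uh}{u_{h\tau}}
\newcommand{\fh}{f_{h\tau}}
\newcommand{\sig}{\bm{\sigma}}
\newcommand{\RTN}{\mathbf{RTN}}
\newcommand{\eosc}{\eta_{\mathrm{osc}}}
\newcommand{\einit}{\eta_{\mathrm{init}}}
\DeclareMathOperator{\Div}{div}

\title{Guaranteed, locally efficient, and robust a posteriori estimates\\ for parabolic problems with no jump term in the error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For the heat equation discretized by conforming $hp$-finite elements in space and discontinuous Galerkin methods of any order in time, the known locally efficient estimators refer to error measures that contain the temporal jump estimator itself. We remove this term. We construct locally computable estimators that give guaranteed upper bounds on the $L^2(H^1)$ and energy norms of the error of the discrete solution, and that are bounded, up to data oscillation, by the $L^2(H^1)$ error on space-time neighbourhoods. A first estimator allows arbitrary refinement and coarsening, and its efficiency constant depends on the discretization parameters only through $1+h^2(q+1)^2/(p^2\tau)$. A second one, for meshes that refine a common coarse mesh, is efficient with no relation between $h$, $\tau$, $p$, and $q$. It has an exponentially fading memory of earlier time-steps, and we prove that memory is unavoidable. We also show that, in the $L^2(H^1)\cap H^1(H^{-1})$ norm with its usual localization, no estimator is both reliable and locally efficient without the jump term.
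\end{abstract}

\section{Introduction}
Let $\Om\subset\R^d$, $1\le d\le3$, be a bounded, connected, polytopal Lipschitz domain, let $T>0$, and let $f\in L^2(\Om\times(0,T))$ and $u_0\in L^2(\Om)$. Our subject is a posteriori error control for the heat equation
\begin{equation}\label{eq:heat}
\p_tu-\Delta u=f\ \text{ in }\Om\times(0,T),\qquad u=0\ \text{ on }\p\Om\times(0,T),\qquad u(0)=u_0 .
\end{equation}
The discrete solution $\uh$ is computed by conforming finite elements of size $h$ and degree $p$, and by discontinuous Galerkin time-steps of size $\tau$ and degree $q$. All four parameters may vary. An estimator should bound the error from above with known constants, its local contributions should be bounded by the local error, and the constants in these lower bounds should not depend on $h,\tau,p,q$.

Write $X\coloneqq L^2(H^1_0)$ and $Y\coloneqq X\cap H^1(H^{-1})$, and let $U$ be the time-continuous reconstruction of $\uh$. Verf\"urth~\cite{V03} proved lower bounds for $\norm{u-U}_Y$ that are local in time but global in space. Ern, Smears, and Vohral\'ik~\cite[Theorem~5.2]{ESV17} obtained all three properties above for the error measure
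\begin{equation}\label{eq:composite}
\bigl(\norm{u-U}_Y^2+\norm{\uh-U}_X^2\bigr)^{1/2}.
\end{equation}
The second term in~\eqref{eq:composite} is computable. It is the temporal jump estimator, one of the two parts of their estimator, and so its local efficiency holds by definition.

The same term is present in the results for the smaller quantity $\norm{u-\uh}_X$. Early lower bounds required $\tau\simeq h^2$ \cite{V98} or $\tau\simeq h$ \cite{P98}. In~\cite{ESV19}, the flux estimator is bounded by the local $X$-error \emph{plus the jump estimator}, provided that $h^2\lesssim\tau$, with a constant that may depend on $q$. Lower bounds for other error measures involving reconstructions are given in~\cite{GM23}. Smears~\cite{S26} lists the removal of the jump term from the lower bounds as open, and shows that the jump estimator itself is not efficient for $u-\uh$; see also the survey~\cite{S25}. He proves efficiency in the energy norm for the average $\frac12(\uh+U)$. That result is global in space and time, and it assumes $q=0$, a fixed mesh, $h^2\lesssim\tau$, and $H^1$-stability of the $L^2$-projection.

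In this paper we obtain the three properties for the error $e\coloneqq u-\uh$ itself, in the $X$-norm and in the energy norm. We do not need $H^1$-stability of the $L^2$-projection, a transition condition between meshes, or a bound on the ratios of time-steps. The main results are as follows.

\paragraph{Guaranteed upper bounds}
We split each temporal jump into a local average at the scale $(\tau/(q+1))^{1/2}$, measured in $H^1$, and a remainder, measured in $L^2$. Together with an equilibrated flux, this gives an estimator $\eta$ with $\norm{e}_X\le\eta+\text{oscillation}$ (Theorem~\ref{thm:upper}).

\paragraph{Efficiency without the jump term}
The estimator has two variants. Variant~A allows arbitrary refinement and coarsening, and satisfies
\[
\eta\lesssim(1+\gamma)\bigl(\norm{e}_X+\text{oscillation}\bigr),\qquad \gamma=\max\frac{h^2(q+1)^2}{p^2\tau}.
\]
Variant~B applies when all meshes refine one mesh $\calM$, for instance when the mesh is fixed. It adds discrete parabolic problems on the vertex patches of $\calM$, and it satisfies
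\[
\eta\lesssim\norm{e}_X+\text{oscillation}\qquad\text{for all }h,\ \tau,\ p,\ q
\]
(Theorem~\ref{thm:global}). Both lower bounds have versions that are local in space and time (Theorem~\ref{thm:local}).

\paragraph{Limits of locality}
The local bound for variant~B includes earlier time-steps with exponentially decaying weights. Proposition~\ref{prop:memory} shows that no estimator can be unconditionally efficient without memory. Proposition~\ref{prop:Y} shows that the jump term cannot be dropped from the local lower bound of~\cite{ESV17}, whatever the estimator, as long as the $Y$-norm is localized as it is there. It can be dropped if the $Y$-norm is localized through a Riesz lifting.

\medskip
Several ingredients are known. The reconstruction is that of~\cite{MN06}. The flux follows~\cite{BPS09,ESV17}, and the duality argument comes from~\cite{ESV19,S26}. Jumps were measured in $L^2$ already in~\cite{EJ91}, and patch problems weighted by hat functions were used for elliptic equations in~\cite{CF99,MNS03}. The main new tool is Lemma~\ref{lem:step}, which controls the jumps by the error, uniformly in $q$, in any Gelfand triple.

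Sections~\ref{sec:infsup} and~\ref{sec:fem} fix the setting, section~\ref{sec:construction} builds the estimators, and section~\ref{sec:main} states the results. Section~\ref{sec:step} treats a single time-step. The upper bound, the lower bounds, and the two propositions are proved in sections~\ref{sec:upper}, \ref{sec:lower}, and~\ref{sec:limits}.

\section{Inf-sup theory}\label{sec:infsup}
We write $(\cdot,\cdot)_\om$ and $\norm{\cdot}_\om$ for the inner product and norm of $L^2(\om)$, and omit $\om=\Om$. The space $H^1_0(\om)$ carries the norm $\norm{\nabla\cdot}_\om$ and $H^{-1}(\om)$ the dual norm. Let $\norm{x}_X\coloneqq\norm{\nabla x}_{\Om\times(0,T)}$, and let $u\in Y$ be the weak solution of~\eqref{eq:heat}. For $x\in X$ with a given final value $x(T)\in L^2(\Om)$, for $v\in Y$, and for $\lambda\in\{0,1\}$, set
\begin{align*}
\norm{x}_\lambda^2&\coloneqq\norm{x}_X^2+\tfrac\lambda2\norm{x(T)}^2,\qquad\quad
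\norm{v}_*^2\coloneqq\norm{\p_tv}_{X'}^2+\norm{v}_X^2+\norm{v(0)}^2+\norm{v(T)}^2,\\
B(x,v)&\coloneqq(x(T),v(T))+\int_0^T-\pair{\p_tv}{x}+(\nabla x,\nabla v)\dd t .
\end{align*}
Thus $\norm{\cdot}_0$ is the $X$-norm and $\norm{\cdot}_1$ is the energy norm. The next fact is from~\cite{ESV19,S26}.

\begin{lemma}\label{lem:dual}
There is $v\in Y$ with $v(T)=\frac\lambda2x(T)$ and $B(x,v)=\norm{v}_*^2=\norm{x}_\lambda^2$.
\end{lemma}
\begin{proof}
Solve $-\p_tv-\Delta v=-\Delta x$ backwards from the stated final value. Then $B(x,v)=\norm{x}_\lambda^2$. Expanding the square gives $\norm{x}_X^2=\norm{\p_tv+\Delta v}_{X'}^2=\norm{v}_*^2-2\norm{v(T)}^2$.
\end{proof}

\section{Finite element approximation}\label{sec:fem}
\subsection{Meshes and spaces}
Let $0=t_0<\dots<t_N=T$. The step $I_n\coloneqq(t_{n-1},t_n)$ has length $\tau_n$ and degree $q_n\ge0$. For $0\le n\le N$, let $\calT^n$ be a matching simplicial mesh of $\Om$, whose elements $K$ have diameters $h_K$ and degrees $p_K\ge1$. Let $V^n\subset H^1_0(\Om)$ be the corresponding finite element space. As in~\cite{ESV17}, $\calT^{n-1}$ and $\calT^n$ have a matching common refinement $\widetilde\calT^n$, and all meshes are uniformly shape-regular.

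Since $\Om$ is Lipschitz, there is $c_\Om>0$ such that every ball $D$ centred outside $\Om$ satisfies $\abs{D\setminus\Om}\ge c_\Om\abs{D}$. The constants $c,C>0$ and those hidden in $\lesssim$ depend only on $d$, $c_\Om$, and the shape-regularity.

\subsection{Reconstruction operator}
Let $\calP_q(I_n;V)$ denote the $V$-valued polynomials of degree at most $q$ on $I_n$. Let $L_k$ be the Legendre polynomials on $I_n$, so that $L_k(t_n)=1$, $L_k(t_{n-1})=(-1)^k$, and $\int_{I_n}L_k^2=\tau_n/(2k+1)$. Define
\[
\phi_n\coloneqq\frac{(-1)^{q_n}}2(L_{q_n}-L_{q_n+1}),\qquad
\delta_n^2\coloneqq\int_{I_n}\phi_n^2\dd t=\frac{\tau_n(q_n+1)}{(2q_n+1)(2q_n+3)},\qquad
\theta_n\coloneqq\frac{\tau_n}{(q_n+1)^2}.
\]
We have $\phi_n(t_{n-1})=1$, $\phi_n(t_n)=0$, and $\delta_n^2\simeq\tau_n/(q_n+1)\ge\theta_n$. Polynomials $v$ of degree at most $q_n+1$ with values in a Hilbert space satisfy the classical inverse inequalities
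\begin{equation}\label{eq:inverse}
\theta_n^{1/2}\bigl(\norm{v(t_{n-1})}+\norm{v(t_n)}\bigr)+\theta_n\norm{\p_tv}_{L^2(I_n)}\lesssim\norm{v}_{L^2(I_n)} .
\end{equation}
Piecewise polynomials in time are taken left-continuous, with a prescribed value at $t=0$. Their jump at the start of $I_n$ and their reconstruction are
\[
[v]_n\coloneqq v(t_{n-1})-v(t_{n-1}^+),\qquad \calI v|_{I_n}\coloneqq v+\phi_n[v]_n .
\]
The function $\calI v$ is continuous in time and agrees with $v$ at every $t_n$.

\subsection{Numerical scheme}
Given $\uh(0)=u_{h,0}\in V^0$, and writing $U\coloneqq\calI\uh$, the scheme determines $\uh|_{I_n}\in\calP_{q_n}(I_n;V^n)$ by
\begin{equation}\label{eq:scheme}
\int_{I_n}(\p_tU,v)+(\nabla\uh,\nabla v)\dd t=\int_{I_n}(f,v)\dd t\qquad\forall\,v\in\calP_{q_n}(I_n;V^n).
\end{equation}
On each $K\times I_n$ with $K\in\calT^n$, let $\fh$ be the $L^2$-projection of $f$ onto $\calP_{q_n}(I_n;\calP_{p_K}(K))$, and put $\hat f\coloneqq f-\fh$. Define the residual $r|_{I_n}\in\calP_{q_n}(I_n;H^{-1}(\Om))$ by
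\[
\pair{r}{v}\coloneqq(\fh-\p_tU,v)-(\nabla\uh,\nabla v).
\]
By~\eqref{eq:scheme}, $r(t)$ vanishes on $V^n$ for every $t\in I_n$.

\section{Construction of the estimators}\label{sec:construction}
\subsection{Patches and local spaces}
On the step $I_n$ we use the vertex patches of a mesh $\calM^n$, specified below. A vertex $a$ of $\calM^n$ has the hat function $\psi_a$ and the patch $\om_a$, of diameter $h_a$. If $a\in\p\Om$, let $\Gamma_a$ be the union of the faces of $\p\om_a$ that lie in $\p\Om$, and let $V_a\coloneqq\{v\in H^1(\om_a):v|_{\Gamma_a}=0\}$. Otherwise let $\Gamma_a\coloneqq\emptyset$ and $V_a\coloneqq\{v\in H^1(\om_a):(\psi_a,v)=0\}$. Let $Z_a^n$ consist of the functions in $V_a$ that are piecewise polynomials of degree at most $k_{a,n}$ on $\calM^n$. The two variants are the following.
\begin{itemize}
\item[\textbf{A.}] $\calM^n\coloneqq\calT^n$ and $k_{a,n}\coloneqq\min_{K\subset\overline{\om_a}}p_K-1$.
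\item[\textbf{B.}] All $\calT^n$ refine a shape-regular matching mesh $\calM$. Then $\calM^n\coloneqq\calM$ and $k_{a,n}\coloneqq\lceil h_a\theta_n^{-1/2}\rceil-1$.
\end{itemize}
Set
\[
\eps_{a,n}\coloneqq\frac{h_a}{k_{a,n}+1},\qquad\gamma_{a,n}\coloneqq\frac{\eps_{a,n}^2}{\theta_n},\qquad\gamma\coloneqq\max_{a,n}\gamma_{a,n}.
\]
In variant~B we always have $\gamma\le1$. We shall use that, for every $v\in V_a$, there is $v_h\in Z_a^n$ with
\begin{equation}\label{eq:hp}
\norm{v-v_h}_{\om_a}+\eps_{a,n}\norm{\nabla(v-v_h)}_{\om_a}\lesssim\eps_{a,n}\norm{\nabla v}_{\om_a}.
\end{equation}
For $k_{a,n}=0$ this is the Poincar\'e--Friedrichs inequality. For $k_{a,n}\ge1$ it is the $hp$-quasi-interpolation estimate on $\om_a$, with homogeneous data on $\Gamma_a$ \cite{M05,KM15,LZ26}; at interior vertices one subtracts the weighted mean from the interpolant.

\subsection{Local corrections}
In variant~B, let $w_a(0)\coloneqq0$ and define $w_a|_{I_n}\in\calP_{q_n}(I_n;Z_a^n)$, step by step, by
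\begin{equation}\label{eq:localDG}
\int_{I_n}(\psi_a\p_t\calI w_a,v)_{\om_a}+(\nabla w_a,\nabla v)_{\om_a}\dd t=\int_{I_n}\pair{r}{\psi_av}\dd t\qquad\forall\,v\in\calP_{q_n}(I_n;Z_a^n).
\end{equation}
This is a discontinuous Galerkin step for a coercive problem, so it has a unique solution. In variant~A, let $w_a\coloneqq0$. Then~\eqref{eq:localDG} holds as well, because $\psi_aZ_a^n\subset V^n$. In both variants, put
\[
z\coloneqq\sum_a\psi_aw_a,\qquad\hat u\coloneqq\uh+z,\qquad J_n\coloneqq[\hat u]_n\in H^1_0(\Om).
\]

\subsection{Flux reconstruction}
We need the following lifting result, where $\RTN_{\bar p}$ is the piecewise Raviart--Thomas--N\'ed\'elec space of order $\bar p$. It is elementary for $d=1$.

\begin{lemma}[{\cite[Theorem~1.1]{ESVlift}}]\label{lem:lift}
Let a polytopal domain $\om$ carry a matching simplicial mesh, and let $\Gamma\subset\p\om$ be a union of faces. Let $G$ be a piecewise polynomial of degree at most $\bar p$, with $(G,1)_\om=0$ if $\Gamma=\emptyset$, and let $\bm\xi\in\RTN_{\bar p}$. Let $\sig$ minimize $\norm{\sig+\bm\xi}_\om$ over $\RTN_{\bar p+1}\cap\bm H(\Div,\om)$, subject to $\Div\sig=G$ and $\sig\cdot\bm n=0$ on $\p\om\setminus\Gamma$. Then
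\[
\norm{\sig+\bm\xi}_\om\lesssim\sup\bigl\{(G,v)_\om-(\bm\xi,\nabla v)_\om:\ v\in H^1(\om),\ v|_\Gamma=0,\ \norm{\nabla v}_\om=1\bigr\},
\]
with a constant that depends only on $d$ and the shape-regularity.
\end{lemma}

For $t\in I_n$, let $\sig_a(t)$ be this minimizer for $\om=\om_a$, meshed by $\widetilde\calT^n$, with $\Gamma=\Gamma_a$ and
\[
G=\psi_a(\fh-\p_tU-\p_t\calI w_a)-\nabla\psi_a\cdot\nabla\uh,\qquad\bm\xi=\psi_a\nabla\uh .
\]
Here $\bar p$ is any degree that accommodates these data on all of $I_n$. At an interior vertex, $(G,1)_{\om_a}=0$, since $\psi_a\in V^n$ and $w_a$ has zero weighted mean. The minimizer is linear in the data, so it is obtained from $q_n+1$ spatial problems. After extension by zero, $\sig\coloneqq\sum_a\sig_a$ lies in $L^2(0,T;\bm H(\Div,\Om))$, and
\begin{equation}\label{eq:equil}
\p_t\calI\hat u+\Div\sig=\fh .
\end{equation}
In variant~A this is the flux of~\cite{ESV17}, apart from the choice of $\fh$ and one additional degree.

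\subsection{Splitting of the jumps}
Consider the Cartesian grid $\delta_n\mathbb Z^d$. Its nodes $i$ have multilinear hat functions $\chi_i$, supported in open cubes $D_i$ of side $2\delta_n$. Extend functions on $\Om$ by zero, and define
\[
S_nv\coloneqq\sum_{i:\,D_i\subset\Om}\Bigl(\frac1{\abs{D_i}}\int_{D_i}v\Bigr)\chi_i\ \in H^1_0(\Om).
\]
For a grid cell $Q$, let $kQ$ be the concentric open cube of side $k\delta_n$, and put
\[
\abs{v}_{Q,n}^2\coloneqq\delta_n^2\norm{\nabla S_nv}_Q^2+\norm{v-S_nv}_Q^2 .
\]
By the Cauchy--Schwarz inequality, and since $S_n$ reproduces constants away from $\p\Om$,
\begin{equation}\label{eq:Slocal}
\abs{v}_{Q,n}\lesssim\norm{v}_{3Q},\qquad\text{and}\qquad\abs{v}_{Q,n}\lesssim\inf_{\zeta\in\R}\norm{v-\zeta}_{3Q}\quad\text{if }3Q\subset\Om .
\end{equation}
If $3Q\not\subset\Om$, then $\abs{5Q\setminus\Om}\gtrsim\delta_n^d$, so $\norm{v}_{5Q}\lesssim\delta_n\norm{\nabla v}_{5Q}$ for $v\in H^1_0(\Om)$. Using the Poincar\'e inequality on the other cells, we obtain
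\begin{equation}\label{eq:Sglobal}
\sum_Q\abs{v}_{Q,n}^2\lesssim\min\bigl\{\norm{v}^2,\ \delta_n^2\norm{\nabla v}^2\bigr\}\qquad\forall\,v\in H^1_0(\Om).
\end{equation}

\section{Main results}\label{sec:main}
Recall that $e=u-\uh$. Let $\kappa\coloneqq\bigl(\frac{1+\sqrt3}2\bigr)^{1/2}<1.17$, and define
\begin{gather*}
\eta_F^2\coloneqq\norm{\sig+\nabla\uh}_{\Om\times(0,T)}^2,\qquad
\eta_S^2\coloneqq\sum_n\norm{\nabla(z+\phi_nS_nJ_n)}_{\Om\times I_n}^2,\qquad
\eta_R^2\coloneqq\sum_n\norm{J_n-S_nJ_n}^2,\\
\einit\coloneqq\norm{u_0-u_{h,0}},\qquad
\eosc^2\coloneqq\sum_n\sum_{K\in\calT^n}\Bigl(\frac{\tau_n}\pi+\frac{2h_K^2}{\pi^2}\Bigr)\norm{\hat f}_{K\times I_n}^2,\\
\eta_\lambda\coloneqq\bigl(\eta_F^2+\eta_S^2+\einit^2+\lambda\norm{z(T)}^2\bigr)^{1/2}+\kappa\,\eta_R .
\end{gather*}

\begin{theorem}[Guaranteed upper bound]\label{thm:upper}
In both variants, and for $\lambda\in\{0,1\}$,
\[
\norm{u-\uh}_\lambda\le\eta_\lambda+\eosc .
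\]
\end{theorem}

\begin{theorem}[Global efficiency]\label{thm:global}
In both variants, and for $\lambda\in\{0,1\}$,
\[
\eta_\lambda\lesssim(1+\gamma)\bigl(\norm{u-\uh}_\lambda+\eosc+\einit\bigr).
\]
In particular, variant~B is efficient for all mesh sizes, time-steps, and polynomial degrees.
\end{theorem}

The local indicators are attached to patches and to grid cells:
\[
\eta_{a,n}^2\coloneqq\norm{\sig_a+\psi_a\nabla\uh}_{\om_a\times I_n}^2+\norm{\nabla(\psi_aw_a)}_{\om_a\times I_n}^2,\qquad
\eta_{Q,n}\coloneqq\abs{J_n}_{Q,n}.
\]
At most $d+1$ patches overlap at almost every point. Hence these indicators dominate the local contributions to $\eta_F$, $\eta_S$, and $\eta_R$, and
\begin{equation}\label{eq:sum}
\eta_F^2+\eta_S^2+\eta_R^2+\norm{z}_X^2\lesssim\sum_{a,n}\eta_{a,n}^2+\sum_{Q,n}\eta_{Q,n}^2 .
\end{equation}
The local errors, with data oscillation included, are
\[
E_{a,m}^2\coloneqq\norm{\nabla e}_{\om_a\times I_m}^2+h_a^2\norm{\hat f}_{\om_a\times I_m}^2\quad(m\ge1),\qquad
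E_{a,0}\coloneqq\norm{u_0-u_{h,0}}_{\om_a}.
\]

\begin{theorem}[Local space-time efficiency]\label{thm:local}
Let $1\le n\le N$.
\begin{enumerate}
\item[(i)] In variant~A, with $\theta_0\coloneqq\theta_1$, every vertex $a$ of $\calT^n$ satisfies
\[
\eta_{a,n}\lesssim\Bigl(1+\frac{\eps_{a,n}^2}{\min\{\theta_{n-1},\theta_n\}}\Bigr)\bigl(E_{a,n-1}+E_{a,n}\bigr).
\]
\item[(ii)] In variant~B, with $\mu_{a,i}\coloneqq\min\{1,\tau_i/h_a^2\}$, every vertex $a$ of $\calM$ and every $1\le l\le n$ satisfy
\[
\sum_{m=l}^n\eta_{a,m}^2\lesssim\sum_{m=0}^n\exp\Bigl(-c\sum_{m<i<l}\mu_{a,i}\Bigr)E_{a,m}^2 .
\]
\item[(iii)] In both variants, let $Q$ be a cell of the $n$-th grid, let $Q^+\coloneqq7Q\cap\Om$, and let $\calW_n$ be the set of $m\in\{1,\dots,n\}$ with $t_m>t_{n-1}-\delta_n^2$. Then
\[
\eta_{Q,n}^2\lesssim\sum_{m\in\calW_n}\Bigl(\norm{\nabla e}_{Q^+\times I_m}^2+\delta_n^2\norm{\hat f}_{Q^+\times I_m}^2+\sum_{a:\,\om_a\cap Q^+\ne\emptyset}\eta_{a,m}^2\Bigr)+\norm{u_0-u_{h,0}}_{Q^+}^2 ,
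\]
where $a$ runs over the vertices of $\calM^m$. The last term is needed only if $t_{n-1}<\delta_n^2$.
\end{enumerate}
\end{theorem}

Inserting (i) or (ii) into (iii) bounds every indicator by the $L^2(H^1)$ error and the data oscillation on a space-time neighbourhood. Neither jumps nor time derivatives remain on the right-hand side.

\begin{remark}[Comparison and cost]
In variant~A we have $z=0$, and~\eqref{eq:Sglobal} shows that $\eta_S+\eta_R\lesssim\norm{\uh-U}_X$. So the new temporal estimator is never substantially larger than the usual one. It requires only integrals of piecewise polynomials. Part~(i) removes the jump term from the local bound of~\cite{ESV19} and makes the dependence on $p$ and $q$ explicit. In variant~B, $Z_a^n$ has dimension of order $(1+h_a^2/\theta_n)^{d/2}$, so the patch problems become large for very small time-steps. If $\calT^n=\calM$ for all $n$ and $k_{a,n}<p_K$ on every patch, then $z=0$ and the two variants coincide.
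\end{remark}

The indicators of variant~A use only the current step and its incoming value. The next result shows that some restriction, such as $\gamma\lesssim1$, is necessary for every estimator of this kind.

\begin{proposition}[Memory is necessary]\label{prop:memory}
Let $\Om=(0,1)$, $T=1$, $p=1$, $q=0$, $u_0=u_{h,0}=0$, and $\tau_n=1/N$, and fix the mesh. Let $M_N\ge0$ be integers with $M_N/N\to0$. Suppose that numbers $\eta_n$ depend only on $N$, on $n$, and on $f$ and $\uh$ on the steps $I_m$ with $\abs{m-n}\le M_N$. Then there is no constant $C_0$ such that
\[
C_0^{-1}\norm{e}_X^2\le\sum_n\eta_n^2\le C_0\norm{e}_X^2
\]
for all $N$ and all data with $f=\fh$.
\end{proposition}

Finally we return to the norm $\norm{y}_Y^2\coloneqq\norm{\p_ty}_{X'}^2+\norm{y}_X^2+\norm{y(T)}^2$. Up to oscillation, the local lower bound of~\cite{ESV17} has on its right-hand side the patch terms $Y_{a,n}^2+\delta_n^2\norm{\nabla[\uh]_n}_{\om_a}^2$, where $a$ is a vertex of $\calT^n$ and
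\[
Y_{a,n}^2\coloneqq\int_{I_n}\norm{\p_t(u-U)}_{H^{-1}(\om_a)}^2+\norm{\nabla(u-U)}_{\om_a}^2\dd t .
\]

\begin{proposition}[The $Y$-norm]\label{prop:Y}
\leavevmode
\begin{enumerate}
\item[(i)] There are problems with $f=\fh$ and $u_0=u_{h,0}$, on fixed uniform meshes, for which
\[
\sum_{a,n}Y_{a,n}^2\lesssim(h^2+\tau_1)\norm{u-U}_Y^2 ,
\]
with $h$ and $\tau_1$ arbitrarily small. Hence no estimator is both reliable for $\norm{u-U}_Y$ and bounded on each element by the neighbouring terms $Y_{a,n}$.
\item[(ii)] Let $f_\tau$ be the $L^2$-projection of $f$ in time onto degree $q_n$. Let $\vartheta,\vartheta_f\in X$ solve $-\Delta\vartheta=\p_t(u-U)$ and $-\Delta\vartheta_f=f-f_\tau$, so that $\norm{\vartheta}_X=\norm{\p_t(u-U)}_{X'}$. Then
\[
Y_{a,n}^2+\delta_n^2\norm{\nabla[\uh]_n}_{\om_a}^2\lesssim\norm{\nabla\vartheta}_{\om_a\times I_n}^2+\norm{\nabla(u-U)}_{\om_a\times I_n}^2+\norm{\nabla\vartheta_f}_{\om_a\times I_n}^2 .
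\]
Thus, up to oscillation, the estimator of~\cite{ESV17} is locally efficient for this additive localization of $\norm{u-U}_Y^2$.
\end{enumerate}
\end{proposition}

\section{Estimates on a single time-step}\label{sec:step}
In this section we drop the index $n$, take $I=(0,\tau)$, and put $s\coloneqq(-1)^q$. Let $V\subset H\subset V'$ be a Gelfand triple of Hilbert spaces. The norms of $L^2(I;V)$, $L^2(I;H)$, and $L^2(I;V')$ are written $\tn{\cdot}_V$, $\tn{\cdot}_H$, and $\tn{\cdot}_{V'}$. For a function $y$ on $I$, let $y_k$ be its Legendre coefficients, let $\Pi_ky$ be its $L^2$-projection onto degree $k$ (with $\Pi_{-1}=0$), and let $y^\perp\coloneqq y-\Pi_qy$.

Let $y\in L^2(I;V)\cap H^1(I;V')$, and set
\[
g\coloneqq\p_ty,\qquad\beta_k\coloneqq\frac12\int_IL_k\,g\dd t .
\]
The $V$-valued polynomials are dense in this space, which embeds in $C(\overline I;H)$. We therefore compute with polynomials $y$, for which all sums below are finite, and extend the results by continuity.

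The polynomial $L_{k+1}-L_{k-1}$ vanishes at both ends of $I$ and has derivative $\frac2\tau(2k+1)L_k$. Integration by parts gives
\begin{equation}\label{eq:beta}
y_k=\beta_{k-1}-\beta_{k+1}\quad(k\ge1).
\end{equation}
Summing over the indices larger than $k$, we find
\begin{equation}\label{eq:tails}
(y-\Pi_ky)(\tau)=\beta_k+\beta_{k+1},\qquad(y-\Pi_ky)(0)=(-1)^{k+1}(\beta_k-\beta_{k+1}).
\end{equation}
In particular, $\beta_k$ belongs to $H$ and depends continuously on $y$. By~\eqref{eq:beta} again,
\[
\norm{\beta_k}_H^2+\norm{\beta_{k+1}}_H^2=\sum_{i>k}\bigl(\norm{\beta_{i-1}}_H^2-\norm{\beta_{i+1}}_H^2\bigr)=\sum_{i>k}\pair{\beta_{i-1}+\beta_{i+1}}{y_i}.
\]
Parseval's identity reads $\tn{y}_V^2=\sum_i\frac\tau{2i+1}\norm{y_i}_V^2$ and $\tn{g}_{V'}^2=\sum_i\frac{4(2i+1)}\tau\norm{\beta_i}_{V'}^2$. Since $\frac{2i+1}{2i-1}\le3$ for $i\ge1$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:trace}
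\norm{\beta_k}_H^2+\norm{\beta_{k+1}}_H^2\le\kappa^2\,\tn{y-\Pi_ky}_V\,\tn{g-\Pi_{k-1}g}_{V'}\qquad(k\ge0).
\end{equation}
This is a vector-valued form of the multiplicative trace estimate for the $L^2$-projection; compare~\cite{MW14}.

In the next lemma, $y$ stands for the error of a reconstruction, $x$ for the error of the discontinuous function, and $j$ for its jump.

\begin{lemma}[Control of the jump]\label{lem:step}
Let $j\in V$ and $x\coloneqq y+\phi j$. Then $j=j_V+j_H$, where $j_V\coloneqq-2sx_{q+1}$ and $j_H\coloneqq2sy_{q+1}$. Moreover,
\begin{align}
\delta\norm{j_V}_V&\lesssim\tn{x^\perp}_V,\label{eq:a}\\
\norm{y(\tau)}_H^2-\norm{y(0)}_H^2+\tfrac12\norm{j_H}_H^2&\le2\int_I\pair gx\dd t+C\tn{x^\perp}_V\tn g_{V'},\label{eq:b}\\
\norm{y(\tau)}_H^2&\lesssim\tau^{-1}\tn x_H^2+\tn x_V\tn g_{V'}.\label{eq:c}
\end{align}
Finally, each of $y(\tau)$ and $y(0)+j_H$ can be written as a sum $\xi_V+\xi_H$ with
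\begin{equation}\label{eq:d}
\norm{\xi_V}_V\lesssim\theta^{-1/2}\tn x_V,\qquad\norm{\xi_H}_H^2\lesssim\tn{x^\perp}_V\tn{g^\perp}_{V'} .
\end{equation}
\end{lemma}

\begin{proof}
We have $x_q=y_q+\frac s2j$, $x_{q+1}=y_{q+1}-\frac s2j$, and $x_k=y_k$ for all other $k$. This gives $j=j_V+j_H$. Parseval's identity gives~\eqref{eq:a}, and more generally
\begin{equation}\label{eq:coef}
\delta\norm{x_k}_V\lesssim\tn x_V,\qquad\norm{\beta_k}_{V'}\lesssim\delta\tn g_{V'}\qquad\text{for }k\ge0,\ \abs{k-q}\le2 .
\end{equation}
Since $y-\Pi_{q+1}y=x-\Pi_{q+1}x$, inequality~\eqref{eq:trace} with $k=q+1$ implies
\begin{equation}\label{eq:b12}
\norm{\beta_{q+1}}_H^2+\norm{\beta_{q+2}}_H^2\le\kappa^2\tn{x^\perp}_V\tn{g^\perp}_{V'} .
\end{equation}

\emph{Proof of~\eqref{eq:b}.} Because $\int_I\phi g\dd t=s(\beta_q-\beta_{q+1})$, we have
\[
\norm{y(\tau)}_H^2-\norm{y(0)}_H^2=2\int_I\pair gy\dd t=2\int_I\pair gx\dd t-2s\pair{\beta_q-\beta_{q+1}}{j_V+j_H}.
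\]
The term with $j_V$ is at most $C\tn{x^\perp}_V\tn g_{V'}$, by~\eqref{eq:a} and~\eqref{eq:coef}. By~\eqref{eq:beta}, $j_H=2s(\beta_q-\beta_{q+2})$. The term with $j_H$ therefore equals
\[
-4(\beta_q-\beta_{q+1},\beta_q-\beta_{q+2})_H=-2\norm{\beta_q-\beta_{q+1}}_H^2-\tfrac12\norm{j_H}_H^2+2\norm{\beta_{q+1}-\beta_{q+2}}_H^2 .
\]
Now~\eqref{eq:b12} gives~\eqref{eq:b}.

\emph{Proof of~\eqref{eq:c}.} Integration by parts shows that $\int_I\phi'v\dd t=-v(0)$ for polynomials $v$ of degree at most $q$. Hence $t\phi'$ is orthogonal to all polynomials of degree less than $q$. It vanishes at $0$ and has the same leading coefficient as $(q+1)\phi$. Thus $t\phi'=-\frac s2(q+1)(L_q+L_{q+1})$. Integrating the derivative of $t\norm{x(t)}_H^2$, with $\p_tx=g+\phi'j$ and $x(\tau)=y(\tau)$, gives
\[
\tau\norm{y(\tau)}_H^2=\tn x_H^2+2\int_It\pair gx\dd t-s(q+1)\tau\,(j_V+j_H,\zeta)_H,\qquad
\zeta\coloneqq\frac{x_q}{2q+1}+\frac{x_{q+1}}{2q+3}.
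\]
By~\eqref{eq:coef}, $(q+1)\norm{j_H}_{V'}\norm\zeta_V\lesssim\tn g_{V'}\tn x_V$. For the term with $j_V$, write
\[
\zeta=\frac{x_q+x_{q+1}}{2q+1}-\frac{2x_{q+1}}{(2q+1)(2q+3)}.
\]
This shows that $-s(q+1)(j_V,\zeta)_H\le2\abs{(x_{q+1},x_q+x_{q+1})_H}$. If $q=0$, the last quantity is at most $C\tau^{-1}\tn x_H^2$. If $q\ge1$, then
\[
x_q+x_{q+1}=y_q+y_{q+1}=\beta_{q-1}+\beta_q-\beta_{q+1}-\beta_{q+2},
\]
and~\eqref{eq:coef} bounds it by $C\tn x_V\tn g_{V'}$. This proves~\eqref{eq:c}.

\emph{Proof of~\eqref{eq:d}.} By~\eqref{eq:tails} and $\Pi_{q+1}y=\Pi_{q+1}x-\phi j$,
\begin{align*}
y(\tau)&=(\Pi_{q+1}x)(\tau)+(\beta_{q+1}+\beta_{q+2}),\\
y(0)+j_H&=\bigl((\Pi_{q+1}x)(0)-j_V\bigr)+s(\beta_{q+1}-\beta_{q+2}).
\end{align*}
Bound the first summands by~\eqref{eq:inverse} and~\eqref{eq:a}, and the second ones by~\eqref{eq:b12}.
\end{proof}

\section{Proof of the guaranteed upper bound}\label{sec:upper}
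Let $v\in Y$. We first bound the oscillation. On $I_n$, write $\hat f=(f-f_\tau)+(f_\tau-\fh)$ with $f_\tau\coloneqq\Pi_{q_n}f$. The two parts are orthogonal on each $K\times I_n$. The first has zero mean in time, and the temporal mean $\bar v$ of $v$ on $I_n$ satisfies
\[
\norm{v-\bar v}_{\Om\times I_n}^2\le\tn{v-\bar v}_{H^1_0}\tn{v-\bar v}_{H^{-1}}\le\frac{\tau_n}{2\pi}\bigl(\tn v_{H^1_0}^2+\tn{\p_tv}_{H^{-1}}^2\bigr).
\]
The second has zero mean on each $K$ at each time, and the Poincar\'e constant of $K$ is at most $h_K/\pi$. The Cauchy--Schwarz inequality then gives, as in~\cite{ESV19},
\begin{equation}\label{eq:osc}
\int_0^T(\hat f,v)\dd t\le\eosc\norm v_* .
\end{equation}

Next, $e=(u-\calI\hat u)+z+\phi_nJ_n$ on $I_n$, and $u-\calI\hat u\in Y$. Integrating by parts in time and using~\eqref{eq:equil}, we obtain
\begin{align*}
B(e,v)={}&(u_0-u_{h,0},v(0))+(z(T),v(T))+\int_0^T(\hat f,v)-(\sig+\nabla\uh,\nabla v)\dd t\\
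&-\sum_n\int_{I_n}\pair{\p_tv}{z+\phi_nS_nJ_n}\dd t-\sum_n\int_{I_n}\phi_n\pair{\p_tv}{J_n-S_nJ_n}\dd t .
\end{align*}
Apply~\eqref{eq:trace} on $I_n$, with $y=v$, $k=q_n$, $V=H^1_0(\Om)$, and $H=L^2(\Om)$. It gives
\[
\Bigl\lVert\int_{I_n}\phi_n\p_tv\dd t\Bigr\rVert^2=\norm{\beta_{q_n}-\beta_{q_n+1}}^2\le\kappa^2\bigl(\tn v_{H^1_0}^2+\tn{\p_tv}_{H^{-1}}^2\bigr).
\]
So the last sum is at most $\kappa\eta_R\norm v_*$ in absolute value. Take $v$ from Lemma~\ref{lem:dual} with $x=e$, noting that $v(T)=0$ if $\lambda=0$. Using~\eqref{eq:osc}, and the Cauchy--Schwarz inequality for the other four terms, we find $\norm e_\lambda^2\le(\eta_\lambda+\eosc)\norm e_\lambda$. This proves Theorem~\ref{thm:upper}.\qed

\section{Proof of local space-time efficiency and robustness}\label{sec:lower}
\subsection{Local Gelfand triples}\label{sec:triples}
We shall apply Lemma~\ref{lem:step} on regions $\om$ that carry a weight $\psi$, a length scale $h_\om$, and a space $V$. There are three cases.
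\begin{itemize}
\item A patch: $\om=\om_a$, $\psi=\psi_a$, $h_\om=h_a$, and $V=V_a$.
\item A cell $Q$ of the $n$-th grid with $5Q\subset\Om$: here $\om=5Q$, $h_\om=\delta_n$, and $V=\{v\in H^1(\om):(\psi,v)=0\}$.
\item Any other cell that meets $\Om$: here $\om=7Q\cap\Om$, $h_\om=\delta_n$, and $V$ is the closure in $H^1(\om)$ of the restrictions of $H^1_0(\Om)$.
\end{itemize}
For cells, $0\le\psi\le1$ is a Lipschitz function with $\abs{\nabla\psi}\lesssim\delta_n^{-1}$ and $\psi=1$ on $3Q$. It is positive exactly on $5Q$ in the second case, and exactly on $7Q$ in the third.

Let $\norm v_V\coloneqq\norm{\nabla v}_\om$, and let $H$ be the closure of $V$ for the inner product $(v,v')_H\coloneqq(\psi v,v')_\om$. In all cases,
\begin{equation}\label{eq:PF}
\psi v\in H^1_0(\Om),\qquad h_\om^{-1}\norm v_\om+\norm{\nabla(\psi v)}\lesssim\norm v_V\qquad\forall\,v\in V .
\end{equation}
This follows from the Poincar\'e and Friedrichs inequalities; in the third case we use $\abs{7Q\setminus\Om}\gtrsim\delta_n^d$.

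Let $\calN v$ be the restriction of $v$ to $\om$, minus its $\psi$-weighted mean if $V$ carries a mean-value constraint. Then $\calN$ maps $H^1_0(\Om)$ to $V$ and $L^2(\Om)$ to $H$, with
\[
\norm{\calN v}_V=\norm{\nabla v}_\om,\qquad\norm{\calN v}_H^2\le(\psi v,v),\qquad(\calN v,v')_H=(v,\psi v')\quad\forall\,v'\in V .
\]
Consequently, if $y\in Y$, then $\calN y\in L^2(0,T;V)\cap H^1(0,T;V')$ and $\pair{\p_t\calN y}{v'}=\pair{\p_ty}{\psi v'}$.

\subsection{Bounds for the patch residual}
Fix $n$ and a vertex $a$ of $\calM^n$, and use the triple of the patch. Abbreviate $\eps=\eps_{a,n}$, $Z=Z_a^n$, and $E=E_{a,n}$.

Let $P\colon V\to Z$ be the orthogonal projection for $(\cdot,\cdot)_H+\eps^2(\cdot,\cdot)_V$. By~\eqref{eq:hp},
\begin{equation}\label{eq:P1}
\norm{v-Pv}_H+\eps\norm{v-Pv}_V\lesssim\eps\norm v_V .
\end{equation}
For $v'\in V$, orthogonality gives $(v-Pv,v')_H=(v-Pv,v'-Pv')_H-\eps^2(v-Pv,Pv')_V$. Hence
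\begin{equation}\label{eq:P2}
\abs{(v-Pv,v')_H}\lesssim\eps^2\norm v_V\norm{v'}_V .
\end{equation}

We apply Lemma~\ref{lem:step} on $I_n$ to
\begin{equation}\label{eq:xy}
y\coloneqq\calN(u-U)-\calI w_a,\qquad x\coloneqq\calN e-w_a,\qquad j\coloneqq\calN[\uh]_n+[w_a]_n .
\end{equation}
Since $\p_t(u-U)=r+\hat f+\Delta e$, we have $g=\calR+\calE$, where
\[
\pair\calR v\coloneqq\pair r{\psi_av}-(\p_t\calI w_a,v)_H,\qquad\pair\calE v\coloneqq(\hat f,\psi_av)-(\nabla e,\nabla(\psi_av)).
\]
By~\eqref{eq:PF}, $\tn\calE_{V'}\lesssim E$. Both $\calR$ and $w_a$ have degree at most $q_n$ in time, so
\begin{equation}\label{eq:perp}
\tn{x^\perp}_V+\tn{g^\perp}_{V'}\lesssim E .
\end{equation}
The supremum in Lemma~\ref{lem:lift} equals $\norm{\calR(t)}_{V'}$. Therefore
\begin{equation}\label{eq:etaR}
\eta_{a,n}\lesssim\tn\calR_{V'}+\tn{w_a}_V .
\end{equation}

\begin{lemma}\label{lem:res}
For every decomposition $y(t_{n-1})=\xi_V+\xi_H$ with $\xi_V\in V$ and $\xi_H\in H$,
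\begin{equation}\label{eq:res1}
\tn\calR_{V'}\lesssim(1+\gamma_{a,n})\bigl(E+\tn{w_a}_V\bigr)+\theta_n^{-1/2}\bigl(\eps^2\norm{\xi_V}_V+\eps\norm{\xi_H}_H\bigr).
\end{equation}
In particular,
\begin{equation}\label{eq:res2}
\tn\calR_{V'}\lesssim(1+\gamma_{a,n})\bigl(E+\tn{w_a}_V\bigr)+\gamma_{a,n}^{1/2}\norm{j_H}_H .
\end{equation}
\end{lemma}

\begin{proof}
It suffices to test $\calR$ with $v\in\calP_{q_n}(I_n;V)$ such that $\tn v_V=1$. Put $\tilde v\coloneqq v-Pv$. By~\eqref{eq:localDG},
\[
\int_{I_n}\pair\calR v\dd t=\int_{I_n}(w_a,Pv)_V-\pair\calE{\tilde v}+\pair g{\tilde v}\dd t .
\]
The first two terms contribute at most $C(\tn{w_a}_V+E)$. For the third, $\phi_n$ is orthogonal to $\p_t\tilde v$, so
\[
\int_{I_n}\pair g{\tilde v}\dd t=(y(t_n),\tilde v(t_n))_H-(y(t_{n-1}),\tilde v(t_{n-1}))_H-\int_{I_n}(x,\p_t\tilde v)_H\dd t .
\]
By~\eqref{eq:P2} and~\eqref{eq:inverse}, the last integral is at most $C\gamma_{a,n}\tn x_V$ in absolute value. At either endpoint $t$, \eqref{eq:P1}, \eqref{eq:P2}, and~\eqref{eq:inverse} give
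\[
\abs{(\xi_V+\xi_H,\tilde v(t))_H}\lesssim\theta_n^{-1/2}\bigl(\eps^2\norm{\xi_V}_V+\eps\norm{\xi_H}_H\bigr)
\]
for all $\xi_V\in V$ and $\xi_H\in H$. At $t_n$ we use the decomposition~\eqref{eq:d}, together with~\eqref{eq:perp} and $\tn x_V\le E+\tn{w_a}_V$. This proves~\eqref{eq:res1}. To obtain~\eqref{eq:res2}, decompose $y(t_{n-1})+j_H$ by~\eqref{eq:d} and subtract $j_H$ from its $H$-part.
\end{proof}

\subsection{Local efficiency}
\paragraph{Proof of Theorem~\ref{thm:local}(i)}
Here $w_a=0$. Let $n\ge2$, keep the same patch, and apply Lemma~\ref{lem:step} to~\eqref{eq:xy} on $I_{n-1}$. The bound~\eqref{eq:perp} holds there with $E_{a,n-1}$, since it only uses that $r$ has degree at most $q_{n-1}$ on that step. By~\eqref{eq:d}, $y(t_{n-1})=\xi_V+\xi_H$ with
\[
\theta_{n-1}^{1/2}\norm{\xi_V}_V+\norm{\xi_H}_H\lesssim E_{a,n-1}.
\]
For $n=1$ the same holds with $\xi_V=0$ and $\xi_H=\calN(u_0-u_{h,0})$. The claim follows from~\eqref{eq:res1} and~\eqref{eq:etaR}.\qed

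\paragraph{Proof of Theorem~\ref{thm:local}(ii)}
The patch is now the same on all steps, and the function $y$ in~\eqref{eq:xy} is continuous in time. Put $\alpha_m\coloneqq\norm{y(t_m)}_H^2$, so that $\alpha_0\le E_{a,0}^2$. On $I_m$, put $D_m^2\coloneqq\tn{w_a}_V^2+\norm{j_H}_H^2$. Since $\gamma\le1$, \eqref{eq:res2} and~\eqref{eq:etaR} give
\begin{equation}\label{eq:gD}
\tn g_{V'}+\tn x_V+\eta_{a,m}\lesssim E_{a,m}+D_m .
\end{equation}
Testing~\eqref{eq:localDG} with $w_a$ shows that
\[
\int_{I_m}\pair gx\dd t=\int_{I_m}\pair g{\calN e}-\pair\calE{w_a}\dd t-\tn{w_a}_V^2\le CE_{a,m}(E_{a,m}+D_m)-\tn{w_a}_V^2 .
\]
Insert this into~\eqref{eq:b}, and use~\eqref{eq:perp}, \eqref{eq:gD}, and Young's inequality. We obtain
\begin{equation}\label{eq:energy}
\alpha_m-\alpha_{m-1}+\tfrac14D_m^2\le CE_{a,m}^2 .
\end{equation}
Summation and~\eqref{eq:gD} yield
\begin{equation}\label{eq:cumul}
\alpha_n+\sum_{m=l}^n\eta_{a,m}^2\lesssim\alpha_{l-1}+\sum_{m=l}^nE_{a,m}^2 .
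\end{equation}
It remains to bound $\alpha_{l-1}$. By~\eqref{eq:c}, \eqref{eq:PF}, and~\eqref{eq:gD}, we have $\mu_{a,m}\alpha_m\lesssim E_{a,m}^2+D_m^2$. Adding a small multiple of this to~\eqref{eq:energy} gives $(1+c\mu_{a,m})\alpha_m\le\alpha_{m-1}+CE_{a,m}^2$. Since $\mu_{a,m}\le1$, it follows, with a smaller $c$, that
\[
\alpha_m\le\exp(-c\mu_{a,m})\,\alpha_{m-1}+CE_{a,m}^2 .
\]
Iterate this from $m=l-1$ down to $m=1$, and insert the result into~\eqref{eq:cumul}.\qed

\paragraph{Proof of Theorem~\ref{thm:local}(iii)}
Use the triple of the cell $Q$. On each $I_m$ with $m\in\calW_n$, apply Lemma~\ref{lem:step} to
\[
y\coloneqq\calN(u-\calI\hat u),\qquad x\coloneqq\calN(e-z),\qquad j\coloneqq\calN J_m .
\]
By~\eqref{eq:equil},
\begin{equation}\label{eq:gcube}
\pair gv=(\hat f,\psi v)-\bigl(\nabla e+\sig+\nabla\uh,\nabla(\psi v)\bigr).
\end{equation}
Let $M_m^2$ be the $m$-th summand in (iii), and let $M^2\coloneqq\sum_{m\in\calW_n}M_m^2$. Then~\eqref{eq:PF} gives
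\[
\tn g_{V'}+\tn x_V+\delta_n^{-1}\tn x_H\lesssim M_m .
\]
With $\alpha_m\coloneqq\norm{y(t_m)}_H^2$, the bounds~\eqref{eq:b} and~\eqref{eq:c} become
\begin{equation}\label{eq:two}
\alpha_m-\alpha_{m-1}+\tfrac12\norm{j_H}_H^2\le CM_m^2,\qquad\tau_m\alpha_m\lesssim(\delta_n^2+\tau_m)M_m^2 .
\end{equation}
Suppose that $t_{n-1}\ge\delta_n^2$. Then the steps in $\calW_n\setminus\{n\}$ have total length at least $\delta_n^2$. Summing the second inequality over them shows that $\alpha_l\lesssim M^2$ for some $l\in\calW_n\setminus\{n\}$. If $t_{n-1}<\delta_n^2$, take $l=0$ instead, for which $\alpha_0\le\norm{u_0-u_{h,0}}_{Q^+}^2$.

In both cases $\{l+1,\dots,n\}\subset\calW_n$. Summing the first inequality over this set gives $\norm{j_H}_H^2\lesssim\alpha_l+M^2$ on the step $I_n$. Finally, \eqref{eq:Slocal}, \eqref{eq:PF}, and~\eqref{eq:a} imply
\[
\eta_{Q,n}\lesssim\norm{\calN J_n}_H\lesssim\delta_n\norm{j_V}_V+\norm{j_H}_H\lesssim M_n+\norm{j_H}_H ,
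\]
which completes the proof.\qed

\subsection{Global efficiency}
The windows $\calW_n$ may overlap many times, so we prove Theorem~\ref{thm:global} directly.

Replacing $(f,u_0)$ by $(\fh,u_{h,0})$ leaves $\uh$, $w_a$, and $\sig$ unchanged. By Lemma~\ref{lem:dual} and~\eqref{eq:osc}, it changes $u$ by at most $\eosc+\einit$ in $\norm\cdot_\lambda$. We may therefore assume that $f=\fh$ and $u_0=u_{h,0}$.

Apply Lemma~\ref{lem:step} with $V=H^1_0(\Om)$, $H=L^2(\Om)$, $y=u-\calI\hat u$, $x=e-z$, and $j=J_n$. Denote the resulting splitting by $J_n=J_{n,V}+J_{n,H}$, and put $\Lambda^2\coloneqq\sum_n\norm{J_{n,H}}^2$. Here $y(0)=0$, and~\eqref{eq:gcube} holds with $\psi=1$. Summing~\eqref{eq:b} over $n$ gives
\begin{equation}\label{eq:Lambda}
\Lambda^2\lesssim\bigl(\norm e_X+\norm z_X\bigr)\bigl(\norm e_X+\eta_F\bigr).
\end{equation}
Applying~\eqref{eq:Sglobal} to the two parts of $J_n$, and using~\eqref{eq:a}, we also get
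\begin{equation}\label{eq:cells}
\sum_{Q,n}\eta_{Q,n}^2\lesssim\norm e_X^2+\norm z_X^2+\Lambda^2 .
\end{equation}
Put $\Theta^2\coloneqq\sum_{a,n}\eta_{a,n}^2$, so that $\eta_F+\norm z_X\lesssim\Theta$.

In variant~A we have $z=0$. The function $j_H$ of the patch $\om_a$ equals $\calN J_{n,H}$, because $\calN$ commutes with taking Legendre coefficients. Moreover, $\sum_a(\psi_aJ_{n,H},J_{n,H})=\norm{J_{n,H}}^2$. Thus~\eqref{eq:etaR} and~\eqref{eq:res2} give
\[
\Theta\lesssim(1+\gamma)\norm e_X+\gamma^{1/2}\Lambda .
\]
By~\eqref{eq:Lambda}, $\Lambda^2\lesssim(1+\gamma)\norm e_X^2+\gamma^{1/2}\Lambda\norm e_X$. Young's inequality yields $\Lambda\lesssim(1+\gamma)^{1/2}\norm e_X$, and then $\Theta\lesssim(1+\gamma)\norm e_X$. The theorem follows from~\eqref{eq:sum} and~\eqref{eq:cells}.

In variant~B, sum~\eqref{eq:cumul} over $a$, with $l=1$ and $n=N$. This gives
\[
\Theta^2+\sum_a\norm{\calN e(T)-w_a(T)}_H^2\lesssim\norm e_X^2 ,
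\]
where $\calN$ and $H$ belong to the patch $\om_a$. Then $\Lambda\lesssim\norm e_X$ by~\eqref{eq:Lambda}, and the case $\lambda=0$ follows from~\eqref{eq:sum} and~\eqref{eq:cells}. For $\lambda=1$, convexity gives in addition
\[
\norm{z(T)}^2\le\sum_a\norm{w_a(T)}_H^2\lesssim\norm{e(T)}^2+\norm e_X^2 .
\]
This completes the proof of Theorem~\ref{thm:global}.\qed

\section{Proof of the limits of locality}\label{sec:limits}
\paragraph{Proof of Proposition~\ref{prop:memory}}
By counting dimensions, there is a nonzero piecewise affine function $F$ that is $L^2$-orthogonal to the finite element space. Let $f=\chi F$, where $\chi(t)\in\{\pm1\}$ is constant on each step. Then $f=\fh$ and $\uh=0$, so $e$ equals the exact solution, which we call $u_\chi$.

Put $L\coloneqq4M_N+2$. On $I_m$, let $\chi_1\coloneqq(-1)^{\lfloor m/L\rfloor}$ and $\chi_2\coloneqq(-1)^{\lfloor m/L+1/2\rfloor}$. On any $2M_N+1$ consecutive steps, at least one of $\chi_1$ and $\chi_2$ is constant. So one of the four functions in $\Sigma\coloneqq\{\pm\chi_1,\pm\chi_2\}$ equals $1$ there, and therefore
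\[
\eta_n(F)^2\le\sum_{\chi\in\Sigma}\eta_n(\chi F)^2\qquad\text{for every }n.
\]
If the two-sided bound held, we would get $\norm{u_1}_X^2\le C_0^2\sum_{\chi\in\Sigma}\norm{u_\chi}_X^2$, where $u_1\ne0$ is the solution for $\chi\equiv1$. As $N\to\infty$, we have $L/N\to0$, so each $\chi F$ with $\chi\in\Sigma$ tends weakly to zero in $L^2(\Om\times(0,1))$. The solution operator is bounded from this space into $H^1(L^2)\cap L^2(H^2)$, and hence compact into $X$. Thus $\norm{u_\chi}_X\to0$, which is a contradiction.\qed

\paragraph{Proof of Proposition~\ref{prop:Y}}
(i) Let $\Om=(0,1)$, $T=1$, $p=2$, $q=0$, and $u_0=u_{h,0}=b$, where $b(x)\coloneqq x(1-x)$. Let $f=-b/\tau_1$ on $I_1$ and $f=0$ afterwards. Then $\uh=0$ for $t>0$ and $U=(1-t/\tau_1)_+\,b$. The error $y\coloneqq u-U$ satisfies $y(0)=0$ and $\p_ty-\Delta y=\Delta U$. Expanding the square as in Lemma~\ref{lem:dual} gives
\[
\norm y_Y^2=\norm{\Delta U}_{X'}^2=\norm U_X^2=\tau_1/9 .
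\]
Testing the equation with $\p_ty$ gives, for $t\le\tau_1$,
\[
\int_0^t\norm{\p_ty}^2\dd t'+\norm{\nabla y(t)}^2\le\norm{\Delta U}_{\Om\times I_1}^2=4\tau_1/3 .
\]
Since $\norm\cdot_{H^{-1}(\om_a)}\lesssim h\norm\cdot_{\om_a}$, it follows that $\sum_aY_{a,1}^2\lesssim\tau_1(h^2+\tau_1)$. It also follows that $\norm{y(\tau_1)}^2\lesssim\tau_1^2$.

For $t>\tau_1$ we have $\p_ty=\Delta y$, so $\norm{\p_ty}_{H^{-1}(\om_a)}\le\norm{\nabla y}_{\om_a}$. The energy identity then gives $\sum_{n\ge2}\sum_aY_{a,n}^2\lesssim\norm{y(\tau_1)}^2\lesssim\tau_1^2$. This proves (i).

(ii) First, $\norm{\p_t(u-U)}_{H^{-1}(\om_a)}\le\norm{\nabla\vartheta}_{\om_a}$. Next, the function $y\coloneqq\vartheta+u-U-\vartheta_f$ satisfies $-\Delta(y+U)=f_\tau-\p_tU$. The right-hand side has degree at most $q_n$ on $I_n$. Hence the Legendre coefficient of $y$ of index $q_n+1$ equals that of $-U$, which is $\frac12(-1)^{q_n}[\uh]_n$. Parseval's identity on $\om_a$ gives $\delta_n^2\norm{\nabla[\uh]_n}_{\om_a}^2\le4\norm{\nabla y}_{\om_a\times I_n}^2$, and (ii) follows.\qed

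\section{Conclusion and outlook}
The $L^2(H^1)$ and energy errors of the discrete solution admit guaranteed, locally efficient, and degree-robust estimators, with no jump term in the error measure. With arbitrary refinement and coarsening this holds when $h^2/p^2\lesssim\tau/(q+1)^2$. For meshes that refine a common mesh it holds without any such condition, at the price of a fading memory, and some memory is unavoidable.

One case is not settled here. Variant~B is local on the patches of the common mesh $\calM$, which may be much coarser than the current mesh. We do not know whether an efficient estimator can be local on the current mesh when the meshes change arbitrarily and, at the same time, $\tau\ll h^2$.

\end{document}
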